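\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Finiteness of Disjoint Covering Systems with Any Number of Repeated Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{disjoint covering systems, repeated moduli, arithmetic progressions, cell partitions}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cset}{\mathcal{C}}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\begin{abstract}
The excess of a disjoint covering system is the number of its progressions minus the number of its distinct moduli. Hashimoto proved a finiteness theorem for systems with a single repeated modulus; we remove this restriction. If all moduli are at least \(3\) and the excess is \(r\), then the least repeated modulus is at most \(3^{r-1}\), and it is \(O_k(r^{k+1})\) when \(k\) moduli are repeated. The first bound is attained for every \(r\ge2\), and the second has the correct order for every \(k\). We also prove a sharp inequality of Mycielski type for the excess, and show that only finitely many systems have a given excess, up to a generalized 2-add operation.
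\end{abstract}
\maketitle

\section{Introduction}

A \emph{disjoint covering system} (DCS) is a partition \(\Cset=(a_i+n_i\Z)_{i=1}^t\) of \(\Z\) into \(t\ge2\) residue classes, which we call its \emph{members}. By the theorem of Mirsky, Newman, Davenport, and Rado (see \cite{PS}), some modulus of a DCS is repeated. We write \(k\) for the number of different repeated moduli, \(\rho=\rho(\Cset)\) for the least of them, and
\[
r:=t-\#\{n_1,\dots,n_t\}
\]
for the \emph{excess} of \(\Cset\). Thus \(1\le k\le r\). We also put \(n:=\mathrm{lcm}(n_1,\dots,n_t)\), denote the odd part of \(n\) by \(n'\), and write \(\nu_p\) for the \(p\)-adic valuation.

The case \(k=1\) has a long history. Here the repeated modulus is \(n\), and it occurs \(m=r+1\) times. If \(2\) is a modulus, one can delete it and halve the others; this is the \emph{2-drop} of Berger, Felzenbaum, and Fraenkel \cite{BFF}, and its inverse is the \emph{2-add}. It is therefore customary to assume
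\begin{equation}\label{eq:norm}
n_i\ge3\qquad(1\le i\le t).
\end{equation}
Stein \cite{Stein}, Zn\'am \cite{Znam}, and Porubsk\'y \cite{Porubsky} treated \(m\le5\). The classification was carried to \(m\le9\) in \cite{BFF} and to \(m\le12\) by Zeleke and Simpson \cite{ZS}. Ekhad, Fraenkel, and Zeilberger \cite{EFZ} produced tables for \(m\le32\) and conjectured that each \(m\) admits only finitely many systems satisfying \eqref{eq:norm}. Hashimoto \cite{Hashimoto} proved this conjecture by showing that \(n\) is bounded in terms of \(m\), without giving an explicit bound.

In this paper any number of moduli may be repeated. The largest modulus is then no longer bounded, as the systems with moduli
\begin{equation}\label{eq:chain}
3,\ 3,\ 6,\ 12,\ \dots,\ 3\cdot2^{i-1},\ 3\cdot2^i,\ 3\cdot2^i
\end{equation}
show: they satisfy \eqref{eq:norm} and have excess \(2\). What remains bounded is the least repeated modulus.

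\begin{theorem}\label{thm:main}
Let \(\Cset\) be a DCS satisfying \eqref{eq:norm}, with excess \(r\) and \(k\) repeated moduli. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\rho\le3^{r-1}\);
\item \(\rho\le C_k\,r^{k+1}\), where \(C_k\) depends only on \(k\).
\end{enumerate}
For every \(r\ge2\) there is a system with equality in \textup{(i)}. For all \(k\ge1\) and \(r\ge k+1\), some DCS satisfying \eqref{eq:norm} has \(k\) repeated moduli, excess at most \(r\), and \(\rho>\bigl(r/(2k+2)\bigr)^{k+1}\).
\end{theorem}

When \(k=1\) we have \(\rho=n\), so either part contains Hashimoto's theorem, and (ii) gives \(n=O(m^2)\). The proof relies on the following inequality, which needs no normalization.

\begin{theorem}\label{thm:excess}
Every DCS satisfies
\[
r\ \ge\ 1+\sum_{p\mid n}(p-2)\,\nu_p(n),
\]
the sum being over primes. In particular \(n'\le3^{r-1}\). For every \(n>1\), equality holds in the displayed inequality for some DCS whose moduli have least common multiple \(n\).
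\end{theorem}

Hence only the power of \(2\) in \(n\) can be unbounded for fixed \(r\). To obtain a finite list of systems, we extend the 2-drop so that it also shortens chains such as the one in \eqref{eq:chain}. The \emph{level} of a modulus \(d\), or of a member with that modulus, is \(\nu_2(d)\). For \(1\le j\le\nu_2(n)\), let \(E_j\) be the union of the members of level \(j\), and \(A_j\) the union of the members of higher level. We call the level \(j\) \emph{removable} if no repeated modulus has level \(j\) and
\begin{equation}\label{eq:removable}
A_j=E_j+2^{j-1}n'.
\end{equation}
In that case one can discard the members of level \(j\) and halve all moduli of higher level. The result is a DCS whose repeated moduli have the same multiplicities as before (Lemma~\ref{lem:drop}). We call this the \emph{2-drop at level \(j\)}, and we call a DCS \emph{reduced} if it has no removable level.

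\begin{theorem}\label{thm:finite}
A reduced DCS of excess \(r\) has \(n<2^{7r^2}\). Consequently, for each \(r\) there is a finite list of systems such that every DCS of excess \(r\) is carried to one of them by a sequence of 2-drops.
\end{theorem}

\begin{remark}
Earlier work on systems with several repeated moduli bounds the \emph{primes} dividing \(n\) in terms of the largest multiplicity; see Burshtein and Sch\"onheim \cite{BS} and Simpson \cite{Simpson86}. The largest multiplicity alone cannot bound \(\rho\), since the systems attaining equality in Theorem~\ref{thm:main}(i) constructed below use no modulus more than three times.

Theorem~\ref{thm:excess} should be compared with the Mycielski--Zn\'am inequality in the form \(t\ge1+\sum_p(p-1)\nu_p(n)\) (see \cite{PS,Simpson85}), which counts all members rather than only the repetitions. Our extremal systems are truncations of infinite disjoint coverings with distinct moduli \(2^i3^j\), which were described by Fraenkel and Simpson \cite{FS}. For \(k=1\), small instances appear in the tables of \cite{EFZ}.
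\end{remark}

\section{Parallelotope partitions and excess inequalities}\label{sec:box}

We work in the parallelotope model of \cite{BFF}. The device of shrinking the sides of a parallelotope is taken from \cite{BFF} and \cite[\S2]{Hashimoto}. Our use of Hall's theorem follows the pattern of Tarsi's lemma on minimal unsatisfiable formulas \cite{AL}.

\subsection{Parallelotopes, cells, and supports}

A \emph{parallelotope} is a finite product \(\mathcal P=\prod_{v\in V}I_v\) of finite sets, its \emph{sides}, with \(b_v:=|I_v|\ge2\). A \emph{cell} \(X\) is obtained by prescribing the coordinates in some set \(S(X)\subseteq V\) and leaving the others free. We call \(S(X)\) the \emph{support} of \(X\); it is the complement of the index used in \cite{BFF,Hashimoto}. The first lemma is the familiar form of the Mirsky--Newman theorem in this model.

\begin{lemma}\label{lem:max}
In a partition of a parallelotope into cells, every nonempty support that is maximal under inclusion occurs at least twice.
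\end{lemma}

\begin{proof}
Suppose that \(X\) is the only cell with such a support \(S\). For \(v\in S\), choose a real function \(f_v\) on \(I_v\) that has sum \(0\) and is nonzero at the value prescribed by \(X\). The function \(\prod_{v\in S}f_v(x_v)\) has sum \(0\) over the parallelotope. It also has sum \(0\) over every cell other than \(X\), since such a cell leaves some coordinate in \(S\) free. Its sum over \(X\) is nonzero, a contradiction.
\end{proof}

\subsection{Excess inequalities}

Fix a partition of \(\mathcal P\) into at least two cells, and assume that the union of the supports is \(V\). No support is empty. For each support that occurs, designate one cell having it as \emph{principal}, and call all remaining cells \emph{surplus}. Let \(r\) be the number of surplus cells and \(k\) the number of repeated supports. Given \(W\subseteq V\), we call a cell \(X\) \emph{outer} if \(S(X)\not\subseteq W\).

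\begin{lemma}\label{lem:outer}
Let \(W\subsetneq V\), and form \(\mathcal P^*\subseteq\mathcal P\) by replacing each side \(I_v\) with \(v\notin W\) by a subset having at least two elements. Then \(\mathcal P^*\) meets an outer surplus cell.
\end{lemma}

\begin{proof}
The cells that meet \(\mathcal P^*\) induce a partition of \(\mathcal P^*\) into cells with unchanged supports. Take a point of an outer cell and alter its coordinates outside \(W\) so that it lies in \(\mathcal P^*\). Membership in a cell that is not outer depends only on the coordinates in \(W\), so the new point again lies in an outer cell.

Among the outer cells meeting \(\mathcal P^*\), choose one with maximal support. This support is also maximal among all cells meeting \(\mathcal P^*\). By Lemma~\ref{lem:max} it belongs to two such cells, and at least one of them is surplus.
\end{proof}

\begin{proposition}\label{prop:cell}
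We have
\[
r\ge1+\sum_{v\in V}(b_v-2)
\qquad\text{and}\qquad
\prod_{v\in V}\frac{b_v}{2}\le r^k.
\]
\end{proposition}

\begin{proof}
For \(W\subseteq V\), let \(r(W)\) count the surplus cells with support contained in \(W\), and put
\[
\Delta(W):=r(W)-\sum_{v\in W}(b_v-2).
\]
We claim that every \(W\ne V\) has a proper superset \(W_1\) with \(\Delta(W_1)>\Delta(W)\). Since \(\Delta(\emptyset)=0\) and \(V\neq\emptyset\), the claim gives \(\Delta(V)\ge1\), which is the first inequality.

Suppose the claim fails for \(W\). Let \(\mathcal G\) be a nonempty set of outer surplus cells, and let \(W_1\) be the union of \(W\) and their supports. Then
\[
|\mathcal G|\le r(W_1)-r(W)\le\sum_{v\in W_1\setminus W}(b_v-2).
\]
Apply Hall's marriage theorem, using \(b_v-2\) copies of each \(v\notin W\). It assigns to each outer surplus cell \(X\) a coordinate in \(S(X)\setminus W\), in such a way that each \(v\) receives at most \(b_v-2\) cells. Delete from \(I_v\) the values prescribed at \(v\) by the cells assigned to \(v\). Every side keeps at least two elements, and the resulting parallelotope meets no outer surplus cell. This contradicts Lemma~\ref{lem:outer}.

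For the second inequality, let \(W\ne V\) and replace each side outside \(W\) by a uniformly random two-element subset, independently. A cell \(X\) meets the result with probability \(\prod_{v\in S(X)\setminus W}(2/b_v)\). By Lemma~\ref{lem:outer}, these probabilities sum to at least \(1\) over the outer surplus cells. Hence some repeated support \(S\not\subseteq W\) satisfies
\[
\prod_{v\in S\setminus W}\frac{b_v}{2}\le r.
\]
Start from \(W=\emptyset\) and repeatedly replace \(W\) by \(W\cup S\). No support is used twice, so we reach \(V\) in at most \(k\) steps. Multiplying the inequalities completes the proof.
\end{proof}

\subsection{Covering-system formulation of the excess inequalities}

Let \(\Cset\) be a DCS. Introduce a coordinate \((p,j)\), with side \(\{0,\dots,p-1\}\), for each prime \(p\mid n\) and each \(1\le j\le\nu_p(n)\). Its value at \(x\in\Z_n\) is the coefficient of \(p^{j-1}\) in the base-\(p\) expansion of \(x\bmod p^{\nu_p(n)}\). This identifies \(\Z_n\) with a parallelotope. For \(d\mid n\), the classes modulo \(d\) are exactly the cells with support \(\{(p,j):j\le\nu_p(d)\}\).

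Thus \(\Cset\) becomes a cell partition whose supports cover all coordinates, inclusion of supports is divisibility of moduli, and \(r\) and \(k\) keep their meanings. We use the words principal and surplus for members as well.

\begin{corollary}\label{cor:arith}
Every modulus of a DCS divides a repeated modulus. Moreover, the product \(Q\) of the primes \(p\ge5\) dividing \(n\) satisfies \(Q\le r^{2k}\).
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{lem:max}. The second follows from Proposition~\ref{prop:cell}, since \(p\le(p/2)^2\) for \(p\ge5\) and every factor \(b_v/2\) is at least \(1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
The inequality is the first part of Proposition~\ref{prop:cell}. It gives \(n'\le3^{r-1}\) because \(p\le3^{p-2}\) for \(p\ge3\).

For equality, write \(n=p_1\cdots p_s\) as a product of primes. Divide \(\Z\) into \(p_1\) classes modulo \(p_1\), divide one of these into \(p_2\) classes modulo \(p_1p_2\), and so on. The modulus \(p_1\cdots p_i\) occurs \(p_i-1\) times for \(i<s\), and \(n\) occurs \(p_s\) times. The excess is therefore \(1+\sum_i(p_i-2)\).
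\end{proof}

We can now make the 2-drop precise.

\begin{lemma}\label{lem:drop}
Suppose that the level \(j\) is removable. Discard the members of level \(j\), delete the coordinate \((2,j)\) from the other members, and renumber the later binary coordinates. The result is a DCS in which the moduli of level below \(j\) are unchanged and those of level above \(j\) are halved. The multiplicities of the repeated moduli are preserved.
\end{lemma}

\begin{proof}
The sets \(E_j\) and \(A_j\) have period \(2^jn'\), the latter because it is the complement of the members of level at most \(j\). So \eqref{eq:removable} says that changing the coordinate \((2,j)\) interchanges \(E_j\) and \(A_j\). In particular both are nonempty.

A point of the smaller parallelotope has two lifts. Either both lie in one member of level below \(j\), or one lies in \(E_j\) and the other in \(A_j\). In each case exactly one of the projected cells contains the point. The projected cells are residue classes with the stated moduli. Finally, the halved moduli have level at least \(j\), so different moduli remain different, and no discarded modulus was repeated.
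\end{proof}

\section{Main Results}

The proof of Theorem~\ref{thm:main} combines a density inequality with a decomposition of the system into subsystems. For (i), we use induction when the moduli have a common factor; otherwise the density inequality and Theorem~\ref{thm:excess} suffice. For (ii), we show that a large \(\rho\) forces a long nested sequence of subsystems along the powers of \(3\), and that one repeated modulus can serve only about \(\log_3r\) of them. Theorem~\ref{thm:finite} follows from an estimate with roots of unity, which shows that a long run of levels without repetitions begins with a removable level.

\subsection{Notation for the proof}

Fix a DCS \(\Cset\). We write \(\delta(U)\) for the density of a periodic set \(U\subseteq\Z\), and \(\odd(d)\) for the odd part of \(d\). Let \(\omega\) be the number of primes \(p\ge5\) dividing \(n\), and put
\[
\theta:=4^{\omega}r,\qquad \Theta:=6\cdot3^k\,\theta.
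\]
Let \(\beta(\Cset)\) be the sum of \(1/d\) over the \emph{different} moduli of \(\Cset\) of the form \(d=2^i3^j\). We often use that no two members have coprime moduli, by the Chinese remainder theorem.

\begin{definition}
\begin{enumerate}[label=(\roman*)]
\item A \emph{block} is a residue class \(B\) that is a union of at least two members. Its modulus is denoted by \(e(B)\). In particular, \(\Z\) is a block of modulus \(1\).
\item Rescaling \(B\) onto \(\Z\) turns the members in \(B\) into a DCS \(\Cset_B\), their moduli being divided by \(e(B)\). We put \(\rho(B):=e(B)\rho(\Cset_B)\).
\item A block \(B\) \emph{splits by} a prime \(p\) if \(p\) divides all moduli of \(\Cset_B\). Each of the \(p\) subclasses of \(B\) of modulus \(p\,e(B)\) is then a member or a block.
\end{enumerate}
\end{definition}

Note that \(\rho(B)\) is a repeated modulus of \(\Cset\), and that \(\rho(B)\le\rho(B^*)\) for blocks \(B^*\subseteq B\).

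\subsection{A density inequality}

The next lemma comes from a theorem of Rogers \cite[Ch.~V, \S3]{HR}. Estimates of this kind are applied to the largest prime in \cite{Simpson86,BFFHS}, and Lewis's theorem on infinite systems \cite{Lewis} reflects the same obstruction at primes greater than \(3\). We include the proofs.

\begin{lemma}\label{lem:rogers}
Let \(U\subseteq\Z\) have period \(M\), and let \(D\) be a set of divisors of \(M\) such that \(U\) contains a class modulo each \(d\in D\). Then
\[
\sum_{d\in D}\frac1d\le\frac{M}{\varphi(M)}\,\delta(U),
\]
where \(\varphi\) is Euler's function.
\end{lemma}

\begin{proof}
Choose one such class for each \(d\in D\), and write \(\Z_M\) as the product of its primary components. Fix a prime \(q\mid M\) and translate the \(q\)-component of each class so that it contains \(0\). On any line in the \(q\)-direction, the traces of the classes keep their sizes and become nested. Hence the union does not grow.

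After this is done for every \(q\), the classes are the subgroups \(d\Z_M\). For each \(d\in D\), their union contains \(\varphi(M/d)\ge\varphi(M)/d\) elements of order \(M/d\). Thus \(M\delta(U)\ge\varphi(M)\sum_{d\in D}1/d\).
\end{proof}

\begin{proposition}\label{prop:density}
Every DCS satisfies \(\bigl(1-\beta(\Cset)\bigr)\rho\le\theta\).
\end{proposition}

\begin{proof}
For a prime \(p\ge5\), let \(U_p\) be the set left uncovered by the principal members whose moduli have only prime factors below \(p\). Then \(\delta(U_5)=1-\beta(\Cset)\). The set \(U_p\) has period \(M\), the largest divisor of \(n\) composed of primes below \(p\), and
\[
\frac{M}{\varphi(M)}\le3\prod_{x=5}^{p-1}\frac{x}{x-1}=\frac34(p-1).
\]

Consider a principal member \(a+p^jd\Z\) with \(j\ge1\) and \(d\mid M\). It lies in \(U_p\) by disjointness, so \(a+d\Z\subseteq U_p\) by periodicity. Principal members have distinct moduli. By Lemma~\ref{lem:rogers}, those whose modulus has largest prime factor \(p\) therefore have total density at most
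\[
\frac1{p-1}\cdot\frac{M}{\varphi(M)}\,\delta(U_p)\le\frac34\,\delta(U_p).
\]
Applying this to the primes \(p\ge5\) dividing \(n\) in increasing order, we find that the principal members leave uncovered a set of density at least \(4^{-\omega}(1-\beta(\Cset))\). That set is the union of the \(r\) surplus members, each of density at most \(1/\rho\).
\end{proof}

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{lem:blocks}
Let \(B\) be a block of modulus \(e\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(B\) contains a member of modulus \(p^je\), with \(p\) prime and \(j\ge1\), then for \(0\le i<j\) the class modulo \(p^ie\) containing that member is a block that splits by \(p\).
\item If \(B\) splits neither by \(2\) nor by \(3\), then \(\rho(B)\le2\theta e\).
\item If \(B\) splits by \(3\) and contains no member of modulus \(de\), where \(d=2^i3^j\) and \(j\ge1\), then \(\rho(B)\le d\theta e\).
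\item If \(B\) splits by \(2\) and contains no member of modulus \(2e\) or \(6e\), then \(\rho(B)\le6\theta e\).
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), no modulus of \(\Cset_B\) is coprime to \(p^j\), so \(B\) splits by \(p\). If \(j>1\), the subclass containing the given member is a block, and we iterate.

The system \(\Cset_B\) has excess at most \(r\), and its moduli divide \(n\). So Proposition~\ref{prop:density} gives
\[
\bigl(1-\beta(\Cset_B)\bigr)\rho(B)\le\theta e.
\]
The reciprocals of the numbers \(2^i3^j\) sum to \(1/2\) over the multiples of \(6\), to \(1\) over the multiples of \(3\), and to \(3/2\) over the multiples of \(2\). In case (b), part (a) shows that no modulus of \(\Cset_B\) is a power of \(2\) or of \(3\), so \(\beta(\Cset_B)\le1/2\). In case (c) we have \(\beta(\Cset_B)\le1-1/d\). In case (d) we have \(\beta(\Cset_B)\le3/2-1/2-1/6=5/6\).
\end{proof}

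\begin{lemma}\label{lem:window}
Every block \(B\) contains a member whose modulus \(d\) is repeated in \(\Cset\) and satisfies \(\odd(d/e(B))\le\Theta\).
\end{lemma}

\begin{proof}
We first find a block \(B^*\subseteq B\), possibly \(B\) itself, such that
\begin{equation}\label{eq:step}
\odd\bigl(e(B^*)/e(B)\bigr)\le3
\qquad\text{and}\qquad
\rho(B)\le6\theta\,e(B^*).
\end{equation}
Choose a block \(\tilde B\subseteq B\) of modulus \(\tilde e=2^ie(B)\) with \(i\ge0\) as large as possible. We have \(\rho(B)\le\rho(\tilde B)\).

If \(\tilde B\) splits by \(2\), then both halves are members by maximality, so \(\rho(\tilde B)=2\tilde e\). If it splits neither by \(2\) nor by \(3\), then \(\rho(\tilde B)\le2\theta\tilde e\) by Lemma~\ref{lem:blocks}(b). In both cases take \(B^*=\tilde B\).

Otherwise \(\tilde B\) splits by \(3\). Let \(l\ge0\) be least such that \(\tilde B\) contains no member of modulus \(3\cdot2^l\tilde e\). Lemma~\ref{lem:blocks}(c) gives \(\rho(\tilde B)\le3\cdot2^l\theta\tilde e\). If \(l\le1\), take \(B^*=\tilde B\) again. If \(l\ge2\), then one third of \(\tilde B\) is a block containing a member of modulus \(3\cdot2^{l-1}\tilde e\). Lemma~\ref{lem:blocks}(a) supplies a block \(B^*\) of modulus \(3\cdot2^{l-2}\tilde e\) inside it, and \eqref{eq:step} holds.

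Now put \(B_0:=B\) and \(B_i:=B_{i-1}^*\) for \(1\le i\le k\). The \(k+1\) numbers \(\rho(B_0)\le\dots\le\rho(B_k)\) are repeated moduli of \(\Cset\), so \(\rho(B_{i-1})=\rho(B_i)=:d\) for some \(i\). Then \(d/e(B_i)\) is an integer, and it is at most \(6\theta\) by \eqref{eq:step}. Since \(\odd(e(B_i)/e(B))\le3^k\), the lemma follows.
\end{proof}

\begin{lemma}\label{lem:stretch}
Let \(1\le j\le\nu_2(n)\), and let \(\ell\) be an integer with \(2^\ell\ge9r(n')^4\). If no repeated modulus has level in \([j,j+\ell]\), then the level \(j\) is removable.
\end{lemma}

\begin{proof}
Put \(J:=j+\ell\). Every surplus member of level at least \(j\) has level greater than \(J\). For \(e\mid n'\), let \(K(i,e)\) denote the principal member of modulus \(2^ie\), if there is one.

Call \((i,e)\) \emph{linked} if neither \(K(i,e)\) nor \(K(i+1,e)\) exists, or if both exist and
\[
K(i+1,e)\subseteq K(i,e)+2^{i-1}e.
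\]
Let \(\lambda(e)\) be the least \(i\in[j,J)\) for which \((i,e)\) is not linked, or \(J\) if there is none. Put \(y(e):=2^{-\lambda(e)}\). Either none of \(K(j,e),\dots,K(\lambda(e),e)\) exists, or all of them do. In the second case, induction on \(l\) gives
\begin{equation}\label{eq:nested}
K(l,e)\subseteq K(i,e)+2^{i-1}e\qquad(j\le i<l\le\lambda(e)),
\end{equation}
since the right side is invariant under translation by \(2^ie\).

\smallskip\noindent\textbf{Step 1: an upper bound for a sum of roots of unity.}
Let \(i\ge j\), and let \(\zeta\) be a root of unity of order \(2^ie\). The function \(x\mapsto\zeta^x\) has mean \(0\) on \(\Z\), and on every class whose modulus is not divisible by \(2^ie\). Hence
\begin{equation}\label{eq:fourier}
\sum_{\substack{a+d\Z\in\Cset\\ 2^ie\mid d}}\frac{\zeta^a}{d}=0.
\end{equation}
For \(f\mid n'/e\), let \(T_f\) be the part of this sum coming from the principal members with \(\odd(d)=ef\). We claim that
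\[
|T_f|\le\frac{2y(ef)}{ef}.
\]
The levels above \(\lambda(ef)\) contribute at most \(y(ef)/(ef)\) in absolute value. Suppose that the levels in \([i,\lambda(ef)]\) contribute any terms. Since \(\zeta^{2^{i-1}ef}=-1\), the inclusion \eqref{eq:nested} shows that their sum has absolute value
\[
\frac{2^{-i}-2^{-i-1}-\dots-2^{-\lambda(ef)}}{ef}=\frac{y(ef)}{ef}.
\]
This proves the claim. The surplus members contribute at most \(r2^{-J-1}/e\) to \eqref{eq:fourier}. Therefore
\begin{equation}\label{eq:upper}
e\,|T_1|\le2\sum_{\substack{f\mid n'/e\\ f>1}}\frac{y(ef)}{f}+r2^{-J-1}.
\end{equation}

\smallskip\noindent\textbf{Step 2: a lower bound.}
Suppose that \(\lambda:=\lambda(e)<J\). We choose \(i\) and \(\zeta\) so that \(e|T_1|\ge y(e)/8\). As \((\lambda,e)\) is not linked, there is a least \(l\in\{\lambda,\lambda+1\}\) for which \(K(l,e)=a+2^le\Z\) exists.

There is an \(i\) with \(\lambda\le i\le l\) such that \(K(l+1,e)\) either does not exist or is not contained in
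\[
H_i:=a+2^{i-1}e+2^ie\Z.
\]
If \(l=\lambda\), this holds because \((\lambda,e)\) is not linked. If \(l=\lambda+1\), it holds because \(H_\lambda\) and \(H_{\lambda+1}\) are disjoint.

If \(K(l+1,e)\) does not exist, take any \(\zeta\) of order \(2^ie\). If it equals \(w+2^{l+1}e\Z\), then, as \(\zeta\) runs over the roots of order \(2^ie\), the power \(\zeta^{w-a}\) runs over all roots of some order \(q\ne2\). We may thus choose \(\zeta\) with \(\operatorname{Re}\zeta^{w-a}=\cos(2\pi/q)\ge-1/2\). In either case, separating the level \(l\), the level \(l+1\), and the higher levels gives
\[
e\,|T_1|\ge e\operatorname{Re}(\zeta^{-a}T_1)\ge2^{-l}\Bigl(1-\frac14-\frac12\Bigr)\ge\frac{y(e)}8.
\]

\smallskip\noindent\textbf{Step 3: solving the recursion.}
Steps 1 and 2 give
\[
y(e)\le16\sum_{\substack{f\mid n'/e\\ f>1}}\frac{y(ef)}{f}+4r2^{-J},
\]
and this is trivially true when \(\lambda(e)=J\). The sum of \(f^{-4}\) over odd \(f\ge3\) is \(\pi^4/96-1<1/32\). Downward induction on \(e\) therefore yields \(y(e)\le8r2^{-J}(n'/e)^3\). Consequently
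\begin{equation}\label{eq:small}
\sum_{e\mid n'}\frac{y(e)}e+r2^{-J-1}<9r2^{-J}(n')^3\le\frac1{2^jn'}.
\end{equation}

\smallskip\noindent\textbf{Step 4: removability.}
All members of level \(j\) are principal. So \(F:=E_j+2^{j-1}n'\) is the union of the classes \(K(j,e)+2^{j-1}e\). Let \(G\) be the union of all \(K(l,e)\) with \(j<l\le\lambda(e)\). By \eqref{eq:nested} we have \(G\subseteq F\cap A_j\), and \(G\) covers each class \(K(j,e)+2^{j-1}e\) except for a set of density at most \(y(e)/e\). The set \(A_j\setminus G\) consists of the members \(K(l,e)\) with \(l>\lambda(e)\) and of surplus members of level above \(J\).

Hence the densities of \(F\setminus A_j\) and \(A_j\setminus F\) are both at most the left side of \eqref{eq:small}. These two sets have period \(2^jn'\), so they are empty. This is \eqref{eq:removable}.
\end{proof}

The last lemma provides the extremal systems.

\begin{lemma}\label{lem:example}
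Let \(c_1,\dots,c_k\ge1\) and \(\alpha_1,\dots,\alpha_k\ge0\) be integers, and put \(s_i:=c_1+\dots+c_i\). There is a DCS satisfying \eqref{eq:norm} whose repeated moduli are \(d_i=2^{\alpha_i}3^{s_i}\) for \(1\le i\le k\), and whose excess is
\[
2^{\alpha_k}+\sum_{i=1}^k\frac{3^{c_i}-1}{2}.
\]
\end{lemma}

\begin{proof}
Put \(s_0:=0\) and \(R_0:=\Z\). For \(j=1,\dots,s_k\) in turn, let \(i\) be given by \(s_{i-1}<j\le s_i\), and divide \(R_{j-1}\) into three classes modulo \(3^j\). Take the first as a member and call the second \(R_j\). By repeated halving, divide the third into members of moduli \(2\cdot3^j,\dots,2^{\alpha_i}3^j\) and one further class of modulus \(2^{\alpha_i}3^j\). (If \(\alpha_i=0\), no halving takes place.)

The members chosen so far have distinct moduli, and these include every \(d_i\). Divide each further class into \(3^{s_i-j}\) members of modulus \(d_i\), and divide \(R_{s_k}\) into \(2^{\alpha_k}\) members of modulus \(d_k\). Summing over \(j\) gives the stated excess.
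\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
We use induction on \(r\). Suppose first that \(\Z\) splits by a prime \(p\). The excess \(r\) is at least the sum of the excesses of those classes modulo \(p\) that are blocks, and each of these excesses is at least \(1\). If two of the blocks share a modulus, then \(r\) exceeds this sum by at least \(1\).

\smallskip\noindent\textbf{Case 1: \(\Z\) splits by \(2\).}
By \eqref{eq:norm}, both halves are blocks. If each contains a member of modulus \(4\), then \(r\ge3\) and \(\rho\le4\). Otherwise one half \(B\) has a system \(\Cset_B\) satisfying \eqref{eq:norm}, with excess at most \(r-1\). Induction gives \(\rho\le2\cdot3^{r-2}\).

\smallskip\noindent\textbf{Case 2: \(\Z\) splits by an odd prime \(p\).}
If two classes modulo \(p\) are members, then \(\rho\le p\le3^{r-1}\) by Theorem~\ref{thm:excess}. So assume that at least \(p-1\) of them are blocks. If two of these contain a member of modulus \(2p\), then \(r\ge p\) and
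\[
\rho\le2p\le3^{p-1}\le3^{r-1}.
\]
Otherwise, since \(p-1\ge2\), one of the blocks \(B\) has a system \(\Cset_B\) satisfying \eqref{eq:norm}. Its excess is at most \(r-(p-2)\), so induction gives
\[
\rho\le p\cdot3^{r-1-(p-2)}\le3^{r-1}.
\]

\smallskip\noindent\textbf{Case 3: \(\Z\) splits by no prime.}
By Lemma~\ref{lem:blocks}(a), no modulus is a prime power. If \(n\) had only two prime factors, both would divide every modulus. So \(n\) has at least three prime factors. Thus either \(\omega=1\) and \(3\mid n\), or \(\omega\ge2\). In both cases Theorem~\ref{thm:excess} gives \(r\ge3\omega+2\ge5\). By Lemma~\ref{lem:blocks}(b),
\[
\rho\le2r\,4^{\omega}\le2r\,4^{(r-2)/3}.
\]
The right side is \(40<3^4\) at \(r=5\), and each increase of \(r\) by \(1\) multiplies it by at most \(\frac65\cdot4^{1/3}<3\). Hence \(\rho<3^{r-1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
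For a modulus \(d\), write \(\odd(d)=3^{\nu_3(d)}q(d)\). We show that there are different repeated moduli \(d_1,\dots,d_h\), with \(0\le h\le k\), such that
\begin{equation}\label{eq:key}
\rho\le\frac{\Theta^{h+1}}{q(d_1)\cdots q(d_h)}.
\end{equation}
If \(\rho\le6\theta\), take \(h=0\). So assume that \(\rho>6\theta\).

There is a block \(B_0\) of modulus \(e_0\in\{1,2\}\) that splits by \(3\). Indeed, if \(\Z\) does not split by \(3\), then it splits by \(2\), by Lemma~\ref{lem:blocks}(b). Part (d) of that lemma and \eqref{eq:norm} then show that some member has modulus \(6\). By part (a), the half of \(\Z\) containing it splits by \(3\).

Let \(s\ge1\) be least such that \(B_0\) contains no member of modulus \(3^se_0\). Lemma~\ref{lem:blocks}(c) gives
\begin{equation}\label{eq:depth}
\rho\le\rho(B_0)\le6\theta\cdot3^{s-1}.
\end{equation}
By Lemma~\ref{lem:blocks}(a), for each \(0\le j\le s-2\) there is a block \(B_j\) of modulus \(3^je_0\) that splits by \(3\).

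Put \(j_0:=0\). As long as \(j_{i-1}\le s-2\), apply Lemma~\ref{lem:window} to \(B_{j_{i-1}}\), call the resulting repeated modulus \(d_i\), and put \(j_i:=\nu_3(d_i)\). Since the block splits by \(3\), we have \(j_i>j_{i-1}\), and the lemma gives
\[
3^{j_i-j_{i-1}}q(d_i)\le\Theta.
\]
The \(d_i\) are different, so the process stops after \(h\le k\) steps, with \(j_h\ge s-1\). Multiplying the inequalities gives \(3^{s-1}q(d_1)\cdots q(d_h)\le\Theta^h\). Together with \eqref{eq:depth}, this proves \eqref{eq:key}.

It remains to dispose of the factor \(4^\omega\) in \(\Theta\). Let \(Q\) be as in Corollary~\ref{cor:arith}. Only finitely many primes are smaller than \(4^{2k^2}\), so
\[
4^{2k^2\omega}\ll_kQ.
\]
If \(h=k\), then \(d_1,\dots,d_k\) are all the repeated moduli, and Corollary~\ref{cor:arith} shows that \(Q\) divides \(q(d_1)\cdots q(d_k)\). As \(k+1\le2k^2\), we obtain
\[
\rho\ll_kr^{k+1}\,4^{(k+1)\omega}/Q\ll_kr^{k+1}.
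\]
If \(h<k\), then the bound \(Q\le r^{2k}\) gives
\[
\rho\le\Theta^k\ll_kr^k\,4^{k\omega}\ll_kr^kQ^{1/(2k)}\le r^{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the sharpness statements in Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:example} with \(\alpha_1,\dots,\alpha_{k-1}\) so large that \(\rho=d_k\). The choice \(k=r-1\), \(c_1=\dots=c_k=1\), \(\alpha_k=0\) gives excess \(r\) and \(\rho=3^{r-1}\).

For general \(r\ge k+1\), put \(u:=r/(k+1)\ge1\). Take \(\alpha_k\) largest with \(2^{\alpha_k}\le u\), and take every \(c_i\) equal to the largest \(c\) with \((3^c-1)/2\le u\). The excess is at most \((k+1)u=r\). Since \(2^{\alpha_k}>u/2\) and \(3^c>2u/3\), we get \(\rho=2^{\alpha_k}3^{kc}>(u/2)^{k+1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let \(\Cset\) be reduced, and put \(\ell:=7r-3\). By Theorem~\ref{thm:excess},
\[
9r(n')^4\le9r\cdot81^{r-1}\le2^{\ell}.
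\]
The last inequality is checked directly for \(r=1,2\), and it persists because \(81(r+1)/r<128\) for \(r\ge2\). By Lemma~\ref{lem:stretch}, for every \(1\le j\le\nu_2(n)\) some repeated modulus has level in \([j,j+\ell]\). Each repeated modulus accounts for at most \(\ell+1\) values of \(j\). Hence \(\nu_2(n)\le k(\ell+1)\le r(7r-2)\), and
\[
n\le2^{r(7r-2)}3^{r-1}<2^{7r^2}.
\]
There are thus only finitely many reduced systems of excess \(r\). By Lemma~\ref{lem:drop}, a 2-drop preserves \(r\) and decreases \(n\), so every DCS of excess \(r\) is carried to one of them.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:excess} are exact. The other two bounds leave room for improvement.

First, Theorem~\ref{thm:main}(ii) determines the order of growth for each \(k\), but our constant \(C_k\) is very large and we have not determined the optimal one. For \(r\ge2\), let \(F(k,r)\) be the largest value of \(\rho\) among systems that satisfy \eqref{eq:norm} and have at most \(k\) repeated moduli and excess at most \(r\). We expect the systems of Lemma~\ref{lem:example} to be extremal.

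\begin{conjecture}
For \(k,r\ge2\), the number \(F(k,r)\) is the maximum of \(2^\alpha3^{c_1+\dots+c_h}\) over all integers \(1\le h\le k\), \(\alpha\ge0\), and \(c_1,\dots,c_h\ge1\) with
\[
2^\alpha+\sum_{i=1}^h\frac{3^{c_i}-1}2\le r.
\]
\end{conjecture}

This is a counterpart, for several repeated moduli, of the conjecture in \cite{Hashimoto} that the extremal modulus has the form \(2^{s_1}3^{s_2}\). Theorem~\ref{thm:main} proves it for \(k\ge r-1\), and proves it up to a factor depending only on \(k\) in general.

Second, we do not know whether the exponent \(r^2\) in Theorem~\ref{thm:finite} has the right order. Take \(k=r-1\), \(c_i=1\), and \(\alpha_i=k-i\) in Lemma~\ref{lem:example}. Every level then contains a repeated modulus, so the system is reduced, and it has \(n=6^{r-1}/2\). The largest \(n\) for a reduced system of excess \(r\ge2\) therefore lies between \(6^{r-1}/2\) and \(2^{7r^2}\).

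\begin{problem}
Decide whether there is an absolute constant \(C\) such that every reduced DCS of excess \(r\) has \(n\le C^r\).
\end{problem}

By Theorem~\ref{thm:excess}, this amounts to asking whether \(\nu_2(n)=O(r)\) for reduced systems.

\end{document}
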